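# A short proof of the Truong–Yamamoto coding theorem for Gaussian interference channels with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truong and Yamamoto gave an algebraic criterion for a rate to be achievable on the symmetric $M$-user Gaussian interference channel with feedback. Their proof uses time-varying gains to steer the input covariance exactly onto a periodic orbit. We give a one-page proof with constant gains: a covariance that starts below the orbit stays below it. The proof needs fewer hypotheses and extends to every $M$. The original statement omits a normalization in one boundary case, and we show that it is false there without it. The optimal generalized degrees of freedom follow by solving one quadratic equation.

## 1. The theorem and its background

### The channel

Fix $M\ge2$, $a\ge 0$ and $P>0$. At time $n$, receiver $m\in\{1,\dots,M\}$ observes

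$$Y_n(m)=X_n(m)+a\sum_{k\ne m}X_n(k)+Z_n(m),$$

where the noises are independent standard Gaussians. The messages $\Theta_1,\dots,\Theta_M$ are independent and uniform on $(0,1)$. The input $X_n(m)$ is a function of $\Theta_m$ and $Y_1(m),\dots,Y_{n-1}(m)$, subject to

$$\limsup_{n\to\infty}\frac1n\sum_{i\le n}\mathbb E X_i(m)^2\le P.$$

As in [1], the symmetric rate $R$ is *achievable* if each receiver can output at time $n$ an interval which, with probability tending to one, contains its message and has length at most $2^{-nR}$. Logarithms are to base 2.

### The known result

For real $b$ and $\beta>0$, put

$$u=1-b(1-a),\qquad v=u-Mab,$$

$$A=\frac{u^2}{\beta^2},\qquad B=\frac{b^2}{P\beta^2},\qquad C=\frac{v^2}{\beta^2}.$$

Since $v^2-u^2=Mab[2(1-a)b+Mab-2]$, these are the constants $A,B,C$ of [1]. The main theorem of Truong and Yamamoto [1, Theorem 2] states that $\max\{0,\log(1/\beta)\}$ is achievable if some $\lambda$ satisfies the following conditions.

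- **(T1)** $\;1=A+B+(C-A)\lambda/M$.
- **(T2)** $\;(1-CA^{M-1})\lambda=B(1+A+\dots+A^{M-1})$.
- **(T3)** $\;0<\lambda<M$.
- **(T4)** Put $\lambda^{(1)}=\lambda$ and $\lambda^{(k+1)}=(\lambda^{(k)}-B)/A$. Either $A\notin\{0,C\}$ and $(\lambda^{(k)}-\lambda^{(k+1)})/(A-C)>0$ for all $k<M$, or $A=C\neq1$ and all $\lambda^{(k)}$ equal $\lambda$.

Only the case $\beta<1$ has content, and then (T1) forces $b\ne0$.

Their proof requires a Hadamard matrix of order $M$ and gives every rate below $\log(1/\beta)$. It has three parts:

1. an analysis of an iterated-function decoder (their Theorem 1);
2. an entrywise computation of the normalized covariance and its eigenvalues (Propositions 1–2 and Appendix A);
3. the construction of $M-1$ start-up steps that place all the eigenvalues exactly at their target values (Appendix B).

The earlier two-user version [2] also uses such a start-up. I know of no other proof.

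The code descends from those of Schalkwijk and Kailath [3], Ozarow [4] and Kramer [5]. Modulation by orthogonal vectors, and the resulting cyclic recursion for eigenvalues, are due to Kramer. Constant gains, and the principle that a bounded encoder state yields a rate, appear in control-theoretic work on other channels [6, 7]. For the multiple-access channel, [8] analyses Kramer's code through a convergence theorem for Riccati recursions.

### The statement proved here

Define $\lambda_M,\lambda_{M-1},\dots,\lambda_1$ and their sum by

$$\lambda_M=C\lambda+B,\qquad \lambda_k=A\lambda_{k+1}+B\quad(k<M),\qquad T=\sum_{k=1}^M\lambda_k. \tag{1}$$

Condition (T2) says exactly that $\lambda_1=\lambda$. In that case $\lambda_k=\lambda^{(k)}$ whenever $A\neq0$.

**Theorem 1.** *Let $b\ne0$, $0<\beta<1$ and $\lambda>0$ satisfy (T2).*

*(a) If (T1) holds and $A\ne1$, then $T=M$.*

*(b) If $T\le M$, then $R^*=\log(1/\beta)$ is achievable.*

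For $A\neq1$, this is the theorem of [1] without (T4), without the bound $\lambda<M$, and without any restriction on $M$.

In [1] the $\lambda^{(k)}$ stand for the eigenvalues of a correlation matrix, so $T=M$ is implicit. When $A=1$, however, this normalization does not follow from (T1)–(T4). With it, part (b) proves the theorem for $A=1$ too. Without it the theorem is false, as Section 4 shows.

### What is new

The main contribution is the proof in Section 2. The standard monotonicity of $K\mapsto FKF$ in the positive semidefinite order replaces both the start-up construction and the computation of the covariance. That section uses no convergence argument and no result from the references, and it covers the full setting of the proof in [1].

The later sections go beyond that proof. Section 3 adds the endpoint $R=R^*$ and arbitrary $M$. Section 4 gives the counterexample. Section 5 derives the quartic criterion and the degrees-of-freedom claims of [1], the latter from a closed-form rate.

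## 2. The proof

**Part (a).** Add the $M$ recursion equations in (1), and use $\lambda_1=\lambda$ and then (T1):

$$T=AT+(C-A)\lambda+MB=AT+M(1-A).$$

Thus $(1-A)(T-M)=0$. ∎

**Part (b), for a Hadamard order $M$ and any $R<R^*$.**

*The code.* Let $h_1,\dots,h_M\in\{\pm1\}^M$ be orthogonal, and set $h_{n+M}=h_n$. Let $\Phi$ be the standard normal distribution function, and let $\sigma=|b|/\beta$, so that $\sigma^2=PB$. Transmitter $m$ starts from the state $S_1(m)=\sigma\Phi^{-1}(\Theta_m)$ and uses

$$X_n(m)=h_n(m)S_n(m),\qquad \beta S_{n+1}(m)=S_n(m)-b\,h_n(m)Y_n(m). \tag{2}$$

This is the encoder of [1] with constant gains. Substituting the channel equation gives

$$S_{n+1}=F_nS_n-\frac b\beta\operatorname{diag}(h_n)Z_n,\qquad F_n=\frac{uI-ab\,h_nh_n^{\mathsf T}}{\beta}.$$

So $S_n$ is a centred Gaussian vector, and its covariance satisfies

$$K_1=\sigma^2I,\qquad K_{n+1}=F_nK_nF_n+\sigma^2I. \tag{3}$$

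*The power.* Let $\Pi_j=h_jh_j^{\mathsf T}/M$. Any $M$ consecutive $\Pi_j$ are mutually orthogonal projections with sum $I$. Define

$$\Lambda_n=P\sum_{k=1}^M\lambda_k\Pi_{n+k-1}.$$

The matrix $F_n$ multiplies $h_n$ by $v/\beta$ and the other $M-1$ vectors by $u/\beta$. Hence, by (1) and $\Pi_n=\Pi_{n+M}$,

$$F_n\Lambda_nF_n+\sigma^2I=P(C\lambda_1+B)\Pi_{n}+P\sum_{k=2}^M(A\lambda_k+B)\Pi_{n+k-1}=\Lambda_{n+1}. \tag{4}$$

Subtracting (3) gives

$$\Lambda_{n+1}-K_{n+1}=F_n(\Lambda_n-K_n)F_n .$$

By (1), every $\lambda_k\ge B$, so $\Lambda_1-K_1$ is positive semidefinite. By induction, so is every $\Lambda_n-K_n$. All diagonal entries of $\Pi_j$ equal $1/M$, and therefore

$$\mathbb EX_n(m)^2=K_n(m,m)\le\Lambda_n(m,m)=PT/M\le P. \tag{5}$$

*Decoding.* Receiver $m$ computes

$$\widehat S=b\sum_{i=1}^n\beta^{i-1}h_i(m)Y_i(m).$$

By (2), this sum telescopes to $S_1(m)-\beta^nS_{n+1}(m)$. Since $\Phi'<1/2$,

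$$|\Theta_m-\Phi(\widehat S/\sigma)|\le \frac{\beta^n|S_{n+1}(m)|}{2\sigma}.$$

The receiver outputs the open interval of length $2^{-nR}$ centred at $\Phi(\widehat S/\sigma)$, intersected with $(0,1)$. By (5) and the Gaussian tail bound, its error probability is at most

$$\mathbb P\left(|S_{n+1}(m)|\ge\sigma2^{n(R^*-R)}\right)\le\exp\left(-\tfrac B2\,4^{\,n(R^*-R)}\right)\longrightarrow0. \qquad ∎$$

The power constraint thus holds at every time, and the error decays doubly exponentially, as in [1].

## 3. The endpoint and arbitrary $M$

Two small modifications complete Theorem 1(b).

**The rate $R^*$ itself.** In the update (2), replace $\beta$ by $\beta_n=\beta n/(n+1)$. Telescoping now shows that the receiver knows $S_1(m)$ up to the error

$$\beta_1\cdots\beta_nS_{n+1}(m)=\frac{\beta^n}{n+1}S_{n+1}(m). \tag{6}$$

Put $\gamma_n=(1+1/n)^2$ and $E_n=K_n-\Lambda_n$. The right side of the recursion (3) is now multiplied by $\gamma_n$, so (4) gives

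$$E_{n+1}=\gamma_nF_nE_nF_n+(\gamma_n-1)\Lambda_{n+1}.$$

Any $M$ consecutive $F_n$ have product $(vu^{M-1}/\beta^M)I$, as one sees by applying them to each $h_j$. Hence

$$E_{n+M}=\big(CA^{M-1}+o(1)\big)E_n+o(1).$$

Since $\lambda,B>0$, (T2) gives $0\le CA^{M-1}<1$. Thus $E_n\to0$.

It follows that $\limsup K_n(m,m)\le P$, which gives the power constraint. It also follows that the error (6), divided by $\beta^n$, tends to zero in probability. So intervals of length $\beta^n=2^{-nR^*}$ suffice.

**Arbitrary $M$.** Following Kramer [5], treat two real channel uses as one complex use, and take $h_t(m)=e^{2\pi \mathrm i\, tm/M}$. Split the binary digits of $\Theta_m$ by parity of position to form independent uniform variables $U_m,U'_m$. Use

$$S_1(m)=\sigma\big(\Phi^{-1}(U_m)+\mathrm i\,\Phi^{-1}(U'_m)\big),\qquad X_t(m)=\overline{h_t(m)}S_t(m),$$

with the same update, using $\beta_t$. The $h_t$ are still orthogonal, and their entries have modulus one. So the calculations above hold with conjugate transposes and $K_t=\frac12\mathbb ES_tS_t^*$. The diagonal of $K_t$ is the power per real channel use.

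After $n\in\{2t,2t+1\}$ real uses, receiver $m$ has an estimate $\widehat U_m$ with $(U_m-\widehat U_m)/\beta^t\to0$ in probability. Let $\ell=\lceil(t+1)R^*\rceil$. Then $2^\ell(U_m-\widehat U_m)\to0$ in probability, while the fractional part of $2^\ell U_m$ is uniform. So $\lfloor2^\ell\widehat U_m\rfloor=\lfloor2^\ell U_m\rfloor$ with probability tending to one, and likewise for $U'_m$.

The receiver thereby learns the first $2\ell\ge nR^*$ digits of $\Theta_m$, which specify the required interval. This completes the proof of Theorem 1. ∎

**Finite message sets.** The code also achieves every $R<R^*$ in the usual block-coding sense. In Section 2, let $S_1(m)$ be uniform on $L=\lceil2^{nR}\rceil$ equally spaced points from $-\sigma$ to $\sigma$. Then $\sigma^2I-K_1$ is positive semidefinite, so (5) still holds. By Chebyshev's inequality, nearest-point decoding fails with probability at most $L^2\beta^{2n}/B\to0$. In the complex version, do this in each real coordinate.

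## 4. The normalization is needed when $A=1$

**Proposition 2.** *Conditions (T1)–(T4) alone do not imply that $\log(1/\beta)$ is achievable.*

*Proof.* Take

$$M=2,\quad a=\tfrac15,\quad P=7,\quad b=\tfrac56,\quad\beta=\tfrac13,\quad\lambda=\tfrac{25}{14}.$$

Then $u=1/3$ and $v=0$, so $A=1$, $C=0$ and $B=25/28$. Both (T1) and (T2) reduce to $\lambda=2B$, which holds. Condition (T3) is clear, and (T4) holds because $(\lambda^{(1)}-\lambda^{(2)})/(A-C)=B>0$. The claimed rate is $\frac12\log9$. Note that $T=75/28>2$.

Now apply the cut-set argument. Suppose $R>0$ is achievable by any scheme, and let $L=\lfloor2^{nR}\rfloor$. An interval of length at most $2^{-nR}$ leaves at most two values for the uniform variable $\lfloor L\Theta_1\rfloor$. Write $Y_i$ for the vector of both outputs at time $i$, and $\mathsf h$ for differential entropy. Fano's inequality and the chain rule give

$$nR-o(n)\le I(\Theta_1;Y_1,\dots,Y_n\mid\Theta_2)=\sum_{i\le n}\big[\mathsf h(Y_i\mid Y_1,\dots,Y_{i-1},\Theta_2)-\mathsf h(Z_i)\big].$$

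The conditioning determines $X_i(2)$. So the $i$-th term is at most

$$\mathsf h\big((1,a)^{\mathsf T}X_i(1)+Z_i\big)-\mathsf h(Z_i)\le\tfrac12\log\big(1+(1+a^2)\mathbb EX_i(1)^2\big).$$

By concavity and the power constraint,

$$R\le\tfrac12\log\big(1+(1+a^2)P\big)=\tfrac12\log8.28<\tfrac12\log9. \qquad ∎$$

## 5. Consequences

### The quartic criterion

Theorem 3 of [1] is a reparametrization of the case $A>1$. For $a\notin\{0,1\}$ and $A>1$, put

$$b=\frac{1-\beta\sqrt A}{1-a},\qquad g=ab[2(1-a)b+Mab-2],$$

$$\lambda=\frac{\beta^2(1-A)-b^2/P}{g},\qquad N=\frac{A^M-1}{A-1}-MA^{M-1}<0.$$

Before $b$ is expanded, and after multiplication by $N$, their quartic equation in $\beta$ reads

$$Ng\frac{b^2}{P}+(A^M-1)\beta^2\Big(\beta^2(1-A)-\frac{b^2}P\Big)-M(A-1)A^{M-1}\beta^2g=0.$$

They assert that the supremum of $\log(1/\beta)$, over $A>1$ and roots $\beta\in(0,1)$ with $0<\lambda<M$, is achievable.

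To prove this, note that the definition of $\lambda$ is (T1). Dividing the quartic by $\beta^2g$ gives

$$NB+(A^M-1)\lambda-M(A-1)A^{M-1}=0.$$

This is (T2) after the substitution $C\lambda=A\lambda+M(1-A-B)$ from (T1). So Theorem 1 applies to each such root.

The supremum is achievable as well. All these triples $(b,\beta,\lambda)$ have $T=M$, so $B\le1$, that is, $b^2\le P\beta^2$. Also $\beta$ is bounded away from zero: otherwise $u,v\to1$ along a sequence with $\beta\to0$, contradicting $CA^{M-1}<1$. A maximizing sequence therefore has a limit point with $0<\beta<1$ that satisfies (T1), (T2) and $T=M$. There $b\neq0$ and $\lambda\ge B>0$, so Theorem 1(b) applies.

### A closed-form rate and the degrees of freedom

**Corollary 3.** *For every $M\ge2$ and $a\ne1$, the rate*

$$R_0=\frac12\log\frac{2(1-a)^2P}{1+\sqrt{1+4Ma^2P}}$$

*is achievable whenever it is positive.*

*Proof.* Take $b=1/(1-a)$ and write $y=b^2/\beta^2$. Then $A=0$, $B=y/P$ and $C=M^2a^2y$. Condition (T2) holds with $\lambda=B$, and (1) gives $T=B(M+C)$. So $T=M$ exactly when

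$$y+Ma^2y^2=P.$$

Take the positive root $y$, so that $\beta^{-2}=(1-a)^2y=2^{2R_0}$, and apply Theorem 1(b). ∎

Now let $a^2P=P^\alpha$ with $\alpha\ge0$ and $\alpha\neq1$, and let $P\to\infty$. The numerator in $R_0$ has order $P^{\max(1,\alpha)}$ and the denominator has order $P^{\alpha/2}$. Therefore

$$\frac{R_0}{\frac12\log P}\longrightarrow\max(1,\alpha)-\frac\alpha2=\begin{cases}1-\alpha/2,&0\le\alpha<1,\\ \alpha/2,&\alpha>1.\end{cases} \tag{7}$$

These values are the per-user generalized degrees of freedom of the channel, as shown by Suh and Tse [9] for $M=2$ and by Mohajer, Tandon and Poor [10, Theorem 1] for all $M$. This proves Corollaries 4 and 5 of [1], which say that the linear code attains them. As in [1], only the matching upper bound is quoted.

**Remark.** Appendices D and E of [1] argue for (7) using approximate roots of the quartic, with $A>1$. For $M\ge3$ and $\alpha>0$, exact roots in that range cannot give (7).

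Indeed, suppose $A>1$, $\beta\le\frac12$, and (T2) and (T3) hold. Then $C<1<A$, so $|v|<\beta<|u|$. Put $c=1+(M-1)a$. Since $v=1-bc$, we get $b>1/(2c)$. Also $|u|>(u-v)/2\ge ab$. By (1),

$$M>\lambda\ge BA^{M-1}\ge\frac{a^{2M-2}}{P(2c\beta)^{2M}}.$$

This limits the degrees of freedom to $\alpha/M$ for $\alpha>1$, and to $1-\alpha+\alpha/M$ for $\alpha<1$. Both are below (7). The choice $A=0$, which Theorem 1 permits, avoids this loss.

## References

1. L. V. Truong and H. Yamamoto, "On the capacity of symmetric M-user Gaussian interference channels with feedback," arXiv:1807.10881.
2. L. V. Truong and H. Yamamoto, "On the capacity of symmetric Gaussian interference channels with feedback," *Proc. IEEE ISIT*, 2015, 201–205; arXiv:1501.03569.
3. J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback, Part I," *IEEE Trans. Inf. Theory* 12 (1966), 172–182.
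4. L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory* 30 (1984), 623–629.
5. G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory* 48 (2002), 1423–1438; correction, 50 (2004), 1373–1374.
6. N. Elia, "When Bode meets Shannon: control-oriented feedback communication schemes," *IEEE Trans. Automat. Control* 49 (2004), 1477–1488.
7. E. Ardestanizadeh, P. Minero and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," arXiv:1102.3214.
8. E. Ardestanizadeh, M. A. Wigger, Y.-H. Kim and T. Javidi, "Linear-feedback sum-capacity for Gaussian multiple access channels with feedback," arXiv:1002.1781.
9. C. Suh and D. Tse, "Feedback capacity of the Gaussian interference channel to within 2 bits," *IEEE Trans. Inf. Theory* 57 (2011), 2667–2685.
10. S. Mohajer, R. Tandon and H. V. Poor, "On the feedback capacity of the fully connected K-user interference channel," *IEEE Trans. Inf. Theory* 59 (2013), 2863–2881.
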